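\documentclass[leqno]{article}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\tV}{\tilde V}
\newcommand{\oQ}{Q^{\circ}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the discreteness of spectrum criterion\\
for magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kondratiev, Maz'ya and Shubin characterized the magnetic Schr\"odinger
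operators with discrete spectrum by a Molchanov type condition, in which one
minimizes over gauges and over negligible sets. We give a short proof of their
theorem, for all admissible negligibility conditions and for both of their
classes of gauges. It works directly from the variational definition of
capacity. The potential theory which was needed for negligible sets of nearly
full capacity is replaced by one application of the triangle inequality. The
strict positivity criterion and the two-sided estimate for the bottom of the
spectrum come out of the same argument.
\end{abstract}

\section{Introduction and main results}\label{S:main}

Let $\Om\subset\R^n$, $n\ge2$, be a non-empty open set. We consider the operator
\[
H_{a,V}=-\sum_{j=1}^n\Big(\frac{\partial}{\partial x^j}+ia_j\Big)^2+V
\]
in $L^2(\Om)$ with the Dirichlet boundary conditions. Here
$0\le V\in L^1_{loc}(\Om)$, and $a=(a_1,\dots,a_n)$ is a real measurable vector
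field, essentially bounded on bounded subsets of $\Om$. We extend $a$, $V$ and
the functions $u\in C_0^\infty(\Om)$ by zero to $\R^n$, and write
\[
\nabla_au=\nabla u+iau,\qquad
h(u)_S=\int_S\big(|\nabla_au|^2+V|u|^2\big)\,dx,\qquad h(u)=h(u)_{\R^n}.
\]
The form $h$ is closable on $C_0^\infty(\Om)$ (see \cite{LS}), and $H_{a,V}$ is
the self-adjoint operator of its closure. Its spectrum is called
\emph{discrete} if the resolvent is compact. The norm of $L^2(\R^n)$ is denoted
by $\|\cdot\|$.

Throughout, $Q=Q_d$ is a closed cube with edges of length $d$ parallel to the
axes, $\oQ$ is its interior, and $tQ$ is the concentric cube with edges of
length $td$. Put $G=\R^n$ if $n\ge3$, and $G=(2Q)^\circ$ if $n=2$. The Wiener
capacity of a compact set $F\subset Q$ is
\begin{equation}\label{E:cap}
\capa(F)=\inf\|\nabla\phi\|^2,
\end{equation}
where $\phi$ runs over the real Lipschitz functions with compact support in $G$
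such that $\phi\ge1$ on $F$. The infimum is the same if we only admit
\begin{equation}\label{E:smooth}
\phi\in C_0^\infty(G),\qquad 0\le\phi\le1,\qquad
\phi=1\ \text{in a neighborhood of } F,
\end{equation}
as one sees by mollifying $\min\{(1+\eps)\phi_+,1\}$. By scaling,
$\capa(Q_d)=d^{n-2}\capa(Q_1)$, and $\capa(Q_1)>0$. For $\ga\in(0,1)$, we call
a compact set $F$ \emph{$\ga$-negligible} in $Q$ if
\[
Q\setminus\Om\subset F\subset Q,\qquad \capa(F)\le\ga\capa(Q).
\]

A \emph{gauge} is a complex function $\om$ with $|\om|=1$. To a gauge and to a
cube we attach the quantities
\begin{equation}\label{E:M}
\tV_\om=\Big|\frac{\nabla\om}{i\om}+a\Big|^2+V,\qquad
M_\ga(Q)=\inf_{F,\om}\int_{Q\setminus F}\tV_\om\,dx .
\end{equation}
Here $F$ runs over the $\ga$-negligible sets ($M_\ga(Q)=+\infty$ if there are
none), and $\om$ runs over one of the following two classes.
\begin{itemize}
\item[(I)] $\om\in C^\infty(Q\setminus e)$, where $e$ is a compact set,
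depending on $\om$, which lies in the interior of $F$. As in \cite{KMS}, the
interior is taken relative to $Q$.
\item[(II)] $\om=P/|P|$ on $Q\setminus P^{-1}(0)$, where $P$ is a polynomial
with complex coefficients, chosen independently of $F$. It is required to be
\emph{generic}: $0$ is not a critical value of $P$, viewed as a map from a
neighborhood of $Q$ to $\R^2$.
\end{itemize}
Every statement about $M_\ga$ below is made, and proved, for each of the two
classes. Our purpose is to prove the main theorem of \cite{KMS}.

\begin{theorem}[Kondratiev, Maz'ya, Shubin]\label{T:discr}
Let $d_0>0$, and let a function $\ga:(0,d_0)\to(0,1)$ satisfy
\begin{equation}\label{E:ga}
\limsup_{d\downarrow0}d^{-2}\ga(d)=+\infty .
\end{equation}
The spectrum of $H_{a,V}$ is discrete if and only if, for every fixed
$d\in(0,d_0)$,
\begin{equation}\label{E:cond}
M_{\ga(d)}(Q_d)\to+\infty\quad\text{as the cube $Q_d$ goes to infinity.}
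\end{equation}
In particular, this condition depends neither on the function $\ga$ nor on the
class of gauges.
\end{theorem}

The two estimates from which we deduce it (Propositions \ref{P:lower} and
\ref{P:upper}) also yield the following results of \cite{KMS}.

\begin{theorem}\label{T:pos}
Fix $\ga\in(0,1)$, and let $\la$ be the bottom of the spectrum of $H_{a,V}$.

1) We have $\la>0$ if and only if there are $d,\kappa>0$ such that
$M_\ga(Q_d)\ge\kappa d^n$ for all cubes $Q_d$. In this case a single $\kappa$
serves for all large $d$.

2) Let $D=\sup\{d:\ M_\ga(Q_d)\le d^{n-2}\text{ for some cube }Q_d\}$. Then
$C^{-1}D^{-2}\le\la\le CD^{-2}$ with $C=C(\ga,n)$.
\end{theorem}

For $a=0$ and a small constant $\ga$, Theorem \ref{T:discr} goes back to
Molchanov \cite{Mol}; see also \cite[Chapter 12]{Maz}. Maz'ya and Shubin
\cite{MS1} reached the full range of $\ga$, still for $a=0$. The hard point is
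the necessity when $\ga$ is close to $1$: one needs a test function which
vanishes on $F$, has controlled energy, and is not small in $L^2(Q)$. In
\cite{MS1} it is built from the equilibrium potential of $F$. The lower bound
for its norm uses equilibrium measures, a Rellich type identity (with a separate
computation for $n=2$), a trace inequality, and smooth approximations of both
$Q$ and $F$. The proof in \cite{KMS} quotes this bound. For balls and $a=V=0$,
it is replaced in \cite{MS2} by a computation with the potential of a spherical
layer. Bozzola and Brasco \cite{BB1} treated balls by a variational method,
which avoids the representation formula for potentials and applies to
$p$-capacities; see also \cite{BB2}.

We replace this step by the following observation. Let $K\subset\oQ$ be compact,
and let $\chi\in C_0^\infty(\oQ)$, $0\le\chi\le1$, $\chi=1$ on $K$. For any real
$\phi\in C_0^\infty(G)$, the function $\phi+\chi(1-\phi)$ equals $1$ on $K$, has
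compact support in $G$, and has gradient
$(1-\chi)\nabla\phi+(1-\phi)\nabla\chi$. So \eqref{E:cap} and the triangle
inequality give
\begin{equation}\label{E:key}
\sqrt{\capa(K)}\le\|\nabla\phi\|+\|(1-\phi)\nabla\chi\| .
\end{equation}
If $\phi$ nearly realizes $\capa(F)$, and $K$ is a smaller cube whose capacity
still exceeds $\ga\capa(Q)$, then the last term cannot be small. This is the
required lower bound.

Gluing two functions by a cut-off is a standard device, familiar for instance
from the ``fundamental estimate'' of $\Gamma$-convergence \cite{DM}, but we are
not aware of this use of it. The other ideas below are not new. The identity
\eqref{E:polar}, the gauge $u/|u|$ and the approximation by generic polynomials
come from \cite{KMS}. Our test function combines those of \cite{MS1} and
\cite{KMS}. The sufficiency is a shortened form of Maz'ya's level set argument
\cite[Chapters 10 and 12]{Maz}.

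Besides the potential theory, we dispense with three other results quoted in
\cite{KMS}: Maz'ya's capacitary Poincar\'e inequality, the localization theorem
of \cite{KS}, and the vanishing of the capacity of submanifolds of codimension
two. We rely only on the ordinary Poincar\'e inequality in a cube, the theorems
of Rellich, Weierstrass and Sard, and the general fact (see
\cite[Theorem XIII.64]{RS}) that the spectrum is discrete if and only if the set
\[
\cL=\{u\in C_0^\infty(\Om):\ h(u)+\|u\|^2\le1\}
\]
is precompact in $L^2(\Om)$.

\section{Sufficiency}\label{S:suff}

We begin with two remarks, which will also be used in Section \ref{S:nec}.
Let $v$ be a real function and $\om$ a gauge, both smooth on an open set. Then
$\nabla\om/(i\om)$ is real and
$\nabla_a(v\om)=\om\big[\nabla v+iv(\nabla\om/(i\om)+a)\big]$. Hence
\begin{equation}\label{E:polar}
|\nabla_a(v\om)|^2+V|v\om|^2=|\nabla v|^2+\tV_\om v^2 .
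\end{equation}

Next, the substitution $x\mapsto x_0+dx$, with $a$ and $V$ replaced by
$d\,a(x_0+dx)$ and $d^2V(x_0+dx)$, multiplies $h$ and $M_\ga$ by $d^{2-n}$, and
$\|u\|^2$ by $d^{-n}$. So it is enough to prove Propositions \ref{P:lower} and
\ref{P:upper} for the \emph{unit cube} $Q=[-\frac12,\frac12]^n$. For this cube
we fix a real function $\zeta\in C_0^\infty((2Q)^\circ)$ with $\zeta=1$ on $Q$.
Positive constants which depend only on $n$ are all denoted by $C_n$.

\begin{proposition}\label{P:lower}
If $\ga\in(0,1)$, $Q=Q_d$ and $0<M_\ga(Q)\le+\infty$, then
\begin{equation}\label{E:lower}
\int_Q|u|^2dx\le C_n\Big(\frac{d^2}{\ga}+\frac{d^n}{M_\ga(Q)}\Big)\,h(u)_{2Q},
\qquad u\in C_0^\infty(\Om).
\end{equation}
\end{proposition}

{\bf Proof.} Let $Q$ be the unit cube. Put $E=h(u)_{2Q}$ and $v=|u|$, and let
$m$ be the mean value of $v$ over $2Q$. On the set $\{u\ne0\}$ we can use
\eqref{E:polar} with $\om=u/|u|$, and on its complement $\nabla v=0$ almost
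everywhere. Together with the Poincar\'e inequality, this gives
\begin{equation}\label{E:poinc}
\int_{2Q}|\nabla v|^2dx\le E,\qquad \int_{2Q}(v-m)^2dx\le C_nE .
\end{equation}
Thus $\int_Qv^2dx\le2m^2+C_nE$, and it remains to estimate $m^2$. We may assume
that $m>0$. The set
\[
F=\{x\in Q:\ v(x)\le m/2\}
\]
is compact and contains $Q\setminus\Om$.

Suppose first that $\capa(F)>\ga\capa(Q)$. The Lipschitz function
$2m^{-1}\zeta\,(m-v)$ is at least $1$ on $F$, so by \eqref{E:cap} and
\eqref{E:poinc} we have $\capa(F)\le C_nm^{-2}E$. Hence $m^2\le C_n\ga^{-1}E$.

Otherwise $F$ is $\ga$-negligible, and we claim that
\begin{equation}\label{E:second}
E\ge\int_{Q\setminus F}\tV_\om v^2dx
\ge\frac{m^2}{4}\int_{Q\setminus F}\tV_\om\,dx\ge\frac{m^2}{4}M_\ga(Q),
\end{equation}
which completes the proof. Only the last inequality needs an explanation. For
the class (I) it holds because $\om=u/|u|$ belongs to this class, with
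$e=Q\cap u^{-1}(0)$. For the class (II), choose polynomials $P_k\to u$ in
$C^1(Q)$. By Sard's theorem we can make them generic by adding constants which
tend to $0$. Put $\om_k=P_k/|P_k|$. Since $|u|>m/2$ on $Q\setminus F$,
\[
\frac{\nabla\om_k}{i\om_k}={\rm Im}\,\frac{\nabla P_k}{P_k}\longrightarrow
{\rm Im}\,\frac{\nabla u}{u}=\frac{\nabla\om}{i\om}
\quad\text{uniformly on }Q\setminus F.
\]
As $a$ is bounded on $Q$, we can pass to the limit in the inequality
$\int_{Q\setminus F}\tV_{\om_k}dx\ge M_\ga(Q)$. $\square$

\medskip
{\bf Proof of sufficiency in Theorem \ref{T:discr}.} Let $\eps>0$. By
\eqref{E:ga}, there is $d\in(0,d_0)$ with $d^2/\ga(d)\le\eps$. By
\eqref{E:cond}, there is $R$ such that $d^n/M_{\ga(d)}(Q_d)\le\eps$ for all
cubes $Q_d$ which meet $\{|x|\ge R\}$. Add up \eqref{E:lower} over those cubes
of a lattice tiling with step $d$ which meet this set. Almost every point lies
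in at most $2^n$ of the doubled cubes, so
\[
\int_{|x|\ge R}|u|^2dx\le C_n\eps,\qquad u\in\cL .
\]
On the ball $B=\{|x|<R\}$ the field $a$ is bounded, and
$|\nabla u|\le|\nabla_au|+|a||u|$. Therefore $\cL$ is bounded in $H^1(B)$, hence
precompact in $L^2(B)$ by Rellich's theorem. Since $\eps$ is arbitrary, $\cL$ is
precompact in $L^2(\Om)$. $\square$

\section{Necessity}\label{S:nec}

To apply \eqref{E:key}, we need to know that a slightly smaller cube has almost
the same capacity.

\begin{lemma}\label{L:inner}
For the unit cube, $\liminf_{\eps\downarrow0}\capa((1-\eps)Q)\ge\capa(Q)$.
(If $n=2$, all these capacities are taken in the same set $G=(2Q)^\circ$.)
\end{lemma}

{\bf Proof.} For $n\ge3$ this follows by scaling. The following argument covers
$n=2$ as well. Let $L$ be the Lipschitz constant of the map $x\mapsto\zeta(x)x$,
and let $\eps L<1$. Then $T(x)=x-\eps\zeta(x)x$ is a diffeomorphism of $\R^n$,
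which is the identity outside $\supp\zeta$ and maps $Q$ onto $(1-\eps)Q$. If
$\phi$ is admissible in \eqref{E:cap} for $(1-\eps)Q$, then $\phi\circ T$ is
admissible for $Q$. Changing variables, we get
\[
\capa(Q)\le(1+\eps L)^2(1-\eps L)^{-n}\capa((1-\eps)Q).\qquad\square
\]

For any cube $Q$, let $\la(Q)$ be the infimum of $h(u)/\|u\|^2$ over the
non-zero functions $u\in C_0^\infty(\Om\cap\oQ)$, and $+\infty$ if there are
none.

\begin{proposition}\label{P:upper}
For every $\ga\in(0,1)$ there is $C=C(\ga,n)$ such that for all cubes $Q=Q_d$
\begin{equation}\label{E:upper}
\la(Q)\le C\big(d^{-2}+d^{-n}M_\ga(Q)\big).
\end{equation}
\end{proposition}

{\bf Proof.} Let $Q$ be the unit cube. By Lemma \ref{L:inner}, there is a cube
$K\subset\oQ$ such that
\[
2\de:=\sqrt{\capa(K)}-\sqrt{\ga\capa(Q)}>0 .
\]
Fix $\chi$ as in \eqref{E:key}, and a function $\eta\in C_0^\infty(\oQ)$ with
$\eta\ge|\nabla\chi|$. All these choices depend only on $\ga$ and $n$. We may
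assume that $M_\ga(Q)<+\infty$. Take any pair $F,\om$ in \eqref{E:M} for which
the integral is finite, and put $U=\oQ\setminus F$. This is an open subset of
$\Om\cap\oQ$.

1) \emph{The gauge $\om$ is smooth on $U$.} In the class (I) this is given. In
the class (II), suppose that $P(x_0)=0$ with $x_0\in U$. Since $P$ is generic,
$y_1={\rm Re}\,P$ and $y_2={\rm Im}\,P$ are part of a coordinate system near
$x_0$. There $|\nabla\om|^2$ is comparable to $(y_1^2+y_2^2)^{-1}$, which is not
integrable. As $a$ is bounded on $Q$, this contradicts the finiteness of the
integral.

2) \emph{The test function.} Since
$\sqrt{\capa(F)}\le\sqrt{\capa(K)}-2\de$, there is $\phi$ satisfying
\eqref{E:smooth} with $\|\nabla\phi\|\le\sqrt{\capa(K)}-\de$. Put
\[
v=\eta\,(1-\phi)\in C_0^\infty(U),\qquad u=v\om\in C_0^\infty(U).
\]
By \eqref{E:key},
\[
\|u\|=\|v\|\ge\|(1-\phi)\nabla\chi\|\ge\sqrt{\capa(K)}-\|\nabla\phi\|\ge\de .
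\]
On the other hand, $0\le v\le\max\eta$ and
$\|\nabla v\|\le\|\nabla\eta\|+\sqrt{\capa(K)}\,\max\eta$. So \eqref{E:polar}
gives
\[
\de^2\la(Q)\le h(u)=\|\nabla v\|^2+\int_U\tV_\om v^2dx
\le C(\ga,n)\Big(1+\int_{Q\setminus F}\tV_\om\,dx\Big).
\]
Taking the infimum over $F$ and $\om$, we obtain \eqref{E:upper}. $\square$

\medskip
{\bf Proof of necessity in Theorem \ref{T:discr}.} Suppose that \eqref{E:cond}
fails for some $d$. Then $M_{\ga(d)}(Q_d)$ stays bounded along a sequence of
cubes going to infinity. By \eqref{E:upper}, there are functions
$u_k\in C_0^\infty(\Om)$, supported in these cubes, with $\|u_k\|=1$ and
$h(u_k)$ bounded. They tend to $0$ weakly in $L^2(\Om)$, so no subsequence
converges in norm. Hence $\cL$ is not precompact, and the spectrum is not
discrete. Theorem \ref{T:discr} is proved. $\square$

\section{Positivity and two-sided estimates}\label{S:pos}

{\bf Proof of Theorem \ref{T:pos}.} Let $\mu(d)$ be the infimum of
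$d^{-n}M_\ga(Q_d)$ over all cubes with edge length $d$. For every $d>0$,
\begin{equation}\label{E:two}
C_n^{-1}\min\{\ga d^{-2},\mu(d)\}\le\la\le C\big(d^{-2}+\mu(d)\big),
\qquad C=C(\ga,n).
\end{equation}
Indeed, the left inequality is trivial if $\mu(d)=0$, and otherwise it follows
by adding up \eqref{E:lower} over a whole lattice tiling. The right one follows
from \eqref{E:upper}, because $\la\le\la(Q)$ for every cube $Q$.

1) If $\mu(d)>0$ for some $d$, then $\la>0$ by \eqref{E:two}. Conversely, if
$\la>0$, then $\mu(d)\ge\la/(2C)$ whenever $d^2\ge2C/\la$.

2) If $d>D$, then $\mu(d)\ge d^{-2}$, so $\la\ge C_n^{-1}\ga d^{-2}$. If $d$
belongs to the set which defines $D$, then $\mu(d)\le d^{-2}$, so
$\la\le2Cd^{-2}$. Let $d\to D$ in both inequalities. (If $D=+\infty$, the second
one alone gives $\la=0$.) $\square$

\end{document}
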